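\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\CC{\mathbb{C}}
\def\LL{\mathcal{L}}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{On Fuglede's conjecture up to multiplicity and almost periodic sets of exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fuglede's conjecture fails in both directions, but its counterexamples built from finite groups still tile by a lattice with some multiplicity. We ask how much orthogonality forces such a multiple tiling. For an arbitrary bounded measurable set on the line we prove that a multiple lattice tiling exists if and only if there is an almost periodic orthogonal set of exponentials, and if and only if there is an orthogonal set $\Lambda+\Lambda$ with $\Lambda$ relatively dense. Neither completeness nor any regularity of the boundary is assumed. In every dimension we show that a model set with dense underlying group is never orthogonal on a bounded set, and that an orthogonal Bohr set in a lattice forces a multiple lattice tiling.

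We do not settle the full question, namely whether every bounded spectral set in $\RR^d$, $d\ge2$, is a multiple lattice tile.
\end{abstract}

\section{Introduction}

We first fix the terminology. Throughout, $\Omega\subset\RR^d$ is a bounded measurable set of positive measure. We write $e(t)=e^{2\pi it}$ and $\hat f(\xi)=\int f(x)e(-\xi\cdot x)\,dx$, and $Z_\Omega$ denotes the real zero-set of $\hat\chi_\Omega$. Lattices have full rank. For a set $Y$ and an integer $s\ge1$, the symbol $sY$ stands for the $s$-fold sumset.

\begin{definition}
A set $\Lambda\subset\RR^d$ is \emph{orthogonal} for $\Omega$ if the functions $e(\lambda\cdot x)$, $\lambda\in\Lambda$, are orthogonal in $L_2(\Omega)$, that is, if $\Lambda-\Lambda\subset Z_\Omega\cup\{0\}$. If they are also complete, $\Lambda$ is a \emph{spectrum} and $\Omega$ is \emph{spectral}.
\end{definition}

\begin{definition}
The set $\Omega$ is a \emph{multiple lattice tile} if $\sum_{l\in L}\chi_\Omega(x+l)$ is constant almost everywhere for some lattice $L$.
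\end{definition}

The Fourier series of this sum shows that $\Omega$ is a multiple lattice tile exactly when some lattice is orthogonal for it.

Fuglede \cite{fug} conjectured that spectral sets and translational tiles are the same. Tao \cite{tao} found a spectral non-tile, and Kolountzakis and Matolcsi \cite{nspec} found a non-spectral tile. The dimension was lowered to 3 in \cite{hadamard} and by Farkas, Matolcsi and M\'ora \cite{fmm}, and recently to 2 by Zhang \cite{zhang}. These examples are lifted from finite groups to unions of lattice cubes, so they are multiple lattice tiles. It is natural to ask whether this is forced by orthogonality.

On the line the answer is positive for spectra. They are periodic by Bose and Madan \cite{bosemadan} and Iosevich and Kolountzakis \cite{ik}, and rational by Fu and Song \cite{fusong}. The periodicity proof for measurable sets uses completeness, which gives the measure $\delta_\Lambda$ a spectral gap. An incomplete orthogonal set has no such gap. Our approach is to use a gap on the other side, where the finitely many values of $\chi_\Omega$ can be exploited. This works for the following sets.

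\begin{definition}
Let $\LL$ be a lattice in $\RR^d\times\RR^m$, $m\ge0$, whose projection to $\RR^m$ is dense, and let $W\subset\RR^m$ be bounded with non-empty interior. The set
$$
M=\{\xi:\ (\xi,h)\in\LL\text{ for some }h\in W\}
$$
is a \emph{model set}. It is \emph{centred} if $W$ is a neighbourhood of $0$. Its \emph{underlying group} is the projection of $\LL$ to $\RR^d$.
\end{definition}

\begin{definition}
A uniformly discrete set $\Lambda$ of positive upper density is \emph{almost periodic} if, for each $\varepsilon>0$, the vectors $t$ for which $\Lambda\,\triangle\,(\Lambda+t)$ has upper density less than $\varepsilon$ form a relatively dense set.
\end{definition}

This is the form of almost periodicity associated with pure point diffraction, see \cite{bm}. The main results are as follows.

\begin{theorem}\label{line}
For a bounded measurable set $\Omega\subset\RR$ of positive measure the following are equivalent:
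\begin{enumerate}
\item[(a)] $\Omega$ is a multiple lattice tile;
\item[(b)] some almost periodic set is orthogonal for $\Omega$;
\item[(c)] $\Lambda+\Lambda$ is orthogonal for $\Omega$ for some relatively dense set $\Lambda$;
\item[(d)] some model set is orthogonal for $\Omega$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{space}
Let $f:\RR^d\to\ZZ$ be bounded, measurable, compactly supported and not almost everywhere zero. Suppose that $\hat f$ vanishes on $M\setminus\{0\}$, where $M$ is a centred model set. Then the underlying group of $M$ is not dense in $\RR^d$. If it is discrete, then $\hat f$ vanishes on $L\setminus\{0\}$ for some lattice $L$.
\end{theorem}

The first assertion should be compared with the theorem of Grepstad and Lev \cite{glquasi} that simple quasicrystals give \emph{Riesz} bases on suitable bounded remainder sets. Orthogonality is never possible for them.

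The underlying principle, that a finite-valued sequence with a spectral gap is periodic, goes back to Szeg\H o \cite{szego}; see also \cite{bsw}. It was brought to Fuglede's problem in \cite{ik}. Section 2 combines it with the half-space argument of Boyle and Lind \cite{bl}. The use of integer annihilators in Section 3 is in the spirit of Kari and Szabados \cite{ks}. Related rigidity theorems for measures on model sets are due to Lev and Olevskii \cite{lo}.

We shall need three classical results.

\begin{theorem}[\cite{meyer,lagarias}]\label{meyer}
Let $\Lambda\subset\RR^d$ be relatively dense, with $\Lambda-\Lambda$ uniformly discrete. Then there are a lattice $\LL\subset\RR^d\times\RR^n$ and a constant $C$ such that finitely many translates of $\{\xi:(\xi,h)\in\LL,\ |h|\le C\}$ cover $\Lambda$.
\end{theorem}

\begin{theorem}[Bogolyubov, F{\o}lner \cite{folner}]\label{folner}
If $B\subset\ZZ^r$ has positive upper density, then $2B-2B$ contains a Bohr set $\{k:\|\theta(k)\|<\varepsilon\}$. Here $\theta:\ZZ^r\to\RR^l$ is a homomorphism and $\|\cdot\|$ is the distance to $\ZZ^l$.
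\end{theorem}

\begin{theorem}[\cite{laurent}]\label{laurent}
The zero-set of a finite linear combination of homomorphisms $\ZZ^d\to\CC^\times$ is a finite union of cosets of subgroups of $\ZZ^d$.
\end{theorem}

For $d=1$ the last statement is a case of the Skolem--Mahler--Lech theorem.

\section{Model sets with dense underlying group}

Call a measure $\mu=\sum_{y\in Y}a(y)\delta_y$ on $\RR^m$ of \emph{finite type} if $Y-Y$ is locally finite and the non-zero coefficients $a(y)$ take finitely many values. A translation-bounded measure \emph{has a gap} if its Fourier transform vanishes near $0$. For $m=0$ this means that the measure is zero.

\begin{lemma}\label{slice}
Let $\sigma$ be a translation-bounded measure on $\RR^m$ with a gap, supported in $\{y_m\ge0\}$. Then its restriction $\sigma_0$ to $\{y_m=0\}$ has a gap as a measure on $\RR^{m-1}$.
\end{lemma}
\begin{proof}
Write $y=(y',y_m)$. Let $\psi$ be a Schwartz function on $\RR^{m-1}$ with $\hat\psi$ supported in a small fixed ball about $0$, and put
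$$
\sigma_\psi(I)=\int\psi(y')\chi_I(y_m)\,d\sigma(y).
$$
This is a translation-bounded measure on $[0,\infty)$ whose Fourier transform vanishes near $0$. That transform is the boundary value of an analytic function in a half-plane, so $\sigma_\psi=0$. In particular $\int\psi\,d\sigma_0=\sigma_\psi(\{0\})=0$.
\end{proof}

\begin{proposition}\label{progression}
Let $\mu\ne0$ be a measure of finite type on $\RR^m$ with a gap, and let $Y$ be its support. Then $\ZZ v\subset sY-sY$ for some $v\ne0$ and $s\ge1$.
\end{proposition}
\begin{proof}
We use induction on $m$. For $m=0$ there is no such measure.

Any sequence of translates $\mu(\cdot+y_j)$, $y_j\in Y$, has a subsequence that is eventually constant on each bounded set. Let $X$ be the set of the resulting limits. It is sequentially compact for this notion of convergence. Each $\nu\in X$ has a gap and satisfies
$$
0\in\supp\nu,\qquad \supp\nu-\supp\nu\subset Y-Y.
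$$
Moreover $\nu(\cdot+y)\in X$ for all $y\in\supp\nu$.

\medskip\noindent\textbf{Case 1: $Y$ is not relatively dense.}
There are open balls missing $Y$, with radii tending to infinity, each having a point $y_j\in Y$ on its boundary. A limit $\sigma$ of $\mu(\cdot+y_j)$ is supported in a closed half-space whose boundary contains $0$. Its restriction $\sigma_0$ to the boundary hyperplane is non-zero, of finite type and supported in $Y-Y$. By Lemma \ref{slice} it has a gap, and the induction hypothesis applies.

\medskip\noindent\textbf{Case 2: $Y$ is relatively dense and $X$ is finite.}
Two distinct points $y,y'\in Y$ give the same translate of $\mu$. Then $v=y-y'$ is a period, and $\ZZ v\subset Y-Y$.

\medskip\noindent\textbf{Case 3: $Y$ is relatively dense and $X$ is infinite.}
Choose $R$ so that every closed ball of radius $R$ meets the support of every member of $X$. The members of $X$ have only finitely many restrictions to any ball. Hence, for each $j$, there are distinct $\nu_j,\nu_j'\in X$ which agree on the ball of radius $j$ about $0$. Let $z_j$ be a point of least norm at which they differ.

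For large $j$ there is a point $w_j\in\supp\nu_j$ with $|w_j|<|z_j|$ and $|z_j-w_j|\le2R+1$. It also lies in $\supp\nu_j'$, so $z_j-w_j\in Y-Y$. Passing to a subsequence we may assume that
$$
z_j-w_j=z,\qquad \frac{z_j}{|z_j|}\to u,\qquad
\nu_j(\cdot+w_j)\to\nu,\qquad \nu_j'(\cdot+w_j)\to\nu'.
$$
The measures $\nu,\nu'\in X$ differ at $z$ and agree on $\{y:(y-z)\cdot u<0\}$. Therefore $\sigma=(\nu-\nu')(\cdot+z)$ has a gap and is supported in $\{y\cdot u\ge0\}\cap(2Y-2Y)$. Its restriction $\sigma_0$ to $u^\perp$ is non-zero, and has a gap by Lemma \ref{slice}.

It remains to see that $\sigma_0$ is of finite type. It clearly takes finitely many values. Let $y_1,y_2\in\supp\sigma_0$. The open half-space where $\nu=\nu'$ contains a point $w$ of both supports within distance $2R+1$ of $y_1+z$. Then
$$
y_1-y_2=(y_1+z-w)+(w-y_2-z).
$$
Both terms lie in $Y-Y$, and the first has norm at most $2R+1$. So the differences $y_1-y_2$ form a locally finite set. The induction hypothesis, applied to $\sigma_0$, completes the proof.
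\end{proof}

We can now prove the first assertion of Theorem \ref{space}.

\begin{proposition}\label{dense}
Under the assumptions of Theorem \ref{space}, the underlying group of $M$ is not dense.
\end{proposition}
\begin{proof}
Suppose that it is dense, so that $m\ge1$. Let $\LL^*$ be the dual lattice. Both projections of $\LL$ are dense, hence
\begin{equation}\label{inj}
\LL^*\cap(\RR^d\times\{0\})=\LL^*\cap(\{0\}\times\RR^m)=\{0\}.
\end{equation}

Fix $t\in\RR^d$ and put $g=f-f(\cdot-t)$. Then $\hat g$ vanishes on all of $M$, including $0$. Let $w$ be a Schwartz function on $\RR^m$ with $\hat w$ supported in $W$ and $\hat w(0)\ne0$. The Fourier coefficients of the $\LL^*$-periodization of $g(x)w(y)$ are multiples of the numbers $\hat g(\xi)\hat w(h)$, $(\xi,h)\in\LL$, and these are all zero. Thus, for almost every $x$,
$$
\sum_{(x',y')\in\LL^*}g(x+x')\,w(y+y')=0\qquad\text{for all }y\in\RR^m.
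$$
Here we used that the sum is continuous in $y$. Since $\hat w$ has no zeros near $0$, it follows that
$$
\mu_x=\sum_{(x',y')\in\LL^*}g(x+x')\,\delta_{y'}
$$
has a gap.

By \eqref{inj}, $y'$ determines $x'$, so the coefficients of $\mu_x$ are values of $g$. Let $Y$ be its support. If $g$ vanishes outside a ball of radius $R$, then
$$
sY-sY\subset\{y':\ (x',y')\in\LL^*,\ |x'|\le2sR\}.
$$
The right-hand side is locally finite, so $\mu_x$ is of finite type.

If $\mu_x\ne0$, Proposition \ref{progression} gives $(x',v)\in\LL^*$ with $v\ne0$ and $|jx'|\le2sR$ for all integers $j$. Then $x'=0$, contrary to \eqref{inj}. Hence $\mu_x=0$, and in particular $g(x)=0$. We have shown that $f=f(\cdot-t)$ almost everywhere for every $t$. This is impossible for a non-zero function of compact support.
\end{proof}

\section{Bohr sets in a lattice}

If the underlying group is discrete, we may periodize $f$ and work on the torus. The key point is that a band-limited sequence can be approximately integer-valued.

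\begin{lemma}\label{dirichlet}
Let $m\ge1$ and $\varepsilon,\eta>0$. There are a non-zero, finitely supported $P:\ZZ^m\to\ZZ$ and a function $w\in\ell_1(\ZZ^m)$ such that $\|P-w\|_1<\eta$ and
$$
\sum_k w(k)e(k\cdot\theta)=0\qquad\text{whenever }\|\theta\|\ge\varepsilon.
$$
\end{lemma}
\begin{proof}
Take an integer $D\ge1$ and a real Schwartz function $\psi$ on $\RR^m$ such that $\hat\psi$ is supported in $\{|\theta|<\varepsilon\}$, $\psi(0)=1$, and $\psi(Dj)=0$ for $j\in\ZZ^m\setminus\{0\}$. For large $D$ one can use a band-limited Schwartz function times $\prod_i\sin(\pi y_i/D)/(\pi y_i/D)$.

For a large integer $N$ put
$$
J=\{j\in\ZZ^m:|Dj|_\infty\le N\},\qquad Q=\{k\in\ZZ^m:|k|_\infty\le2N\}.
$$
Then $|J|\ge(N/D)^m$ and $|Q|\le(5N)^m$. For $c\in\ZZ^J$ let
$$
w_c(k)=\sum_{j\in J}c_j\,\psi(k-Dj).
$$
By Poisson summation every $w_c$ has the required vanishing property.

Fix an integer $B>(m+1)(5D)^m$ and divide $\TT^Q$ into $N^{(m+1)|Q|}$ cubes of side $N^{-m-1}$. The number of vectors $c\in\{0,\dots,N^B\}^J$ is larger, so two of them put $w_c|_Q$ into the same cube. Their difference is a vector $c\ne0$ with $|c_j|\le N^B$, for which $w=w_c$ is within $N^{-m-1}$ of an integer at every point of $Q$.

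Let $P$ be the nearest integer to $w$ on $Q$, and zero elsewhere. Since $P(Dj)=c_j$, we have $P\ne0$. Finally
$$
\|P-w\|_1\le\frac{5^m}{N}+|J|\,N^B\sum_{|k|_\infty>N}|\psi(k)|,
$$
which tends to zero as $N\to\infty$.
\end{proof}

\begin{proposition}\label{bohr}
Let $F:\TT^d\to\ZZ$ be bounded and measurable, and let $\alpha:\ZZ^d\to\TT^m$ be a homomorphism. Suppose that $\hat F(n)=0$ whenever $n\ne0$ and $\|\alpha(n)\|<\varepsilon$. Then $\hat F$ vanishes at all non-zero points of a subgroup of finite index.
\end{proposition}
\begin{proof}
We use induction on $d$. We may replace $\ZZ^d$ at any time by a subgroup $B$ of finite index. Indeed, $\sum_{t\in B^\perp}F(\cdot+t)$ is an integer-valued function on the torus dual to $B$, and its Fourier coefficients are a constant multiple of $\hat F|_B$.

After such a replacement the closure of $\alpha(\ZZ^d)$ is connected. So we may assume that $\alpha$ has dense image, and that $m\ge1$, as otherwise there is nothing to prove. For $k\in\ZZ^m$ define $t_k\in\TT^d$ by $e(n\cdot t_k)=e(k\cdot\alpha(n))$. By density, $t_k-t_{k'}$ has infinite order when $k\ne k'$.

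Apply Lemma \ref{dirichlet} with $\eta\|F\|_\infty<1/2$. The function $\sum_kw(k)F(x+t_k)$ has no non-zero frequency, so it is constant. The integer-valued function $\sum_kP(k)F(x+t_k)$ differs from it by less than $1/2$, so it is constant too. Consequently
\begin{equation}\label{annih}
\hat F(n)\sum_kP(k)e(n\cdot t_k)=0\qquad(n\ne0).
\end{equation}

By Theorem \ref{laurent}, the zeros of the sum in \eqref{annih} form a finite union of cosets. None of these has finite index, because the characters $e(n\cdot t_k)$ remain distinct, hence linearly independent, on every subgroup of finite index. A coset not containing $0$ misses some subgroup of finite index. After one more replacement we may therefore assume that
\begin{equation}\label{union}
\supp\hat F\subset V_1\cup\dots\cup V_s,
\end{equation}
where the $V_i$ are distinct rational subspaces of a common dimension $r<d$. If $r=0$ we are done, which in particular settles $d=1$.

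Suppose that $r\ge1$. Choose $u_j\in V_j^\perp$ with $n\cdot u_j\notin\ZZ$ for all $n\in\ZZ^d\setminus V_j$. Let $F_i$ be obtained from $F$ by applying the differences $G\mapsto G(\cdot+u_j)-G$ for all $j\ne i$. Then
$$
\hat F_i(n)=\hat F(n)\prod_{j\ne i}\bigl(e(n\cdot u_j)-1\bigr)
$$
is supported in $V_i$. Thus $F_i$ is a bounded integer-valued function on the $r$-dimensional torus dual to $V_i\cap\ZZ^d$, and it satisfies the hypothesis of the proposition.

By induction there is an $N\ge1$ such that $\hat F_i$ vanishes on $(V_i\cap N\ZZ^d)\setminus\{0\}$ for every $i$. The product above is non-zero outside $\bigcup_{j\ne i}V_j$. Hence
$$
\supp\hat F\cap N\ZZ^d\subset\{0\}\cup\bigcup_{i\ne j}(V_i\cap V_j).
$$
On the subgroup $N\ZZ^d$ we therefore have \eqref{union} with $r-1$ in place of $r$. Repeating this step we reach $r=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{space}]
The first assertion is Proposition \ref{dense}. Suppose that the underlying group is discrete. It spans $\RR^d$, so after a linear change of variables it is $\ZZ^d$. Then $\LL\cap(\{0\}\times\RR^m)$ has rank $m$, and we may take it to be $\{0\}\times\ZZ^m$.

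Thus $\LL$ is the pull-back of the graph of a homomorphism $\alpha:\ZZ^d\to\TT^m$, and $M$ contains $\{n:\|\alpha(n)\|<\varepsilon\}$ for some $\varepsilon>0$. Apply Proposition \ref{bohr} to $F(x)=\sum_{n\in\ZZ^d}f(x+n)$, whose Fourier coefficients are the values $\hat f(n)$.
\end{proof}

\section{Multiple tilings of the line}

To deduce Theorem \ref{line} we must find a model set inside $Z_\Omega\cup\{0\}$. The next lemma is a version of Bogolyubov's theorem. We include the reduction for completeness.

\begin{lemma}\label{bog}
Let $\Lambda\subset\RR^d$ be relatively dense, and suppose that $0$ is an isolated point of $2\Lambda-2\Lambda$. Then $2\Lambda-2\Lambda$ contains a centred model set.
\end{lemma}
\begin{proof}
The set $\Lambda-\Lambda$ is uniformly discrete. Take $\LL$ and $C$ from Theorem \ref{meyer}, and write $k=(\xi(k),h(k))$ for $k\in\LL$. After translating $\Lambda$, the set
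$$
A=\{k\in\LL:\ \xi(k)\in\Lambda,\ |h(k)|\le C\}
$$
has at least $cR^d$ points with $|\xi(k)|\le R$, for some $c>0$ and arbitrarily large $R$.

Choose $\delta>0$ so that $|\xi(k)|<4\delta$ and $|h(k)|\le4C+1$ imply $\xi(k)=0$. Put $T=\{k\in\LL:|\xi(k)|<\delta\}$. By recurrence in the compact group $(\RR^d\times\RR^n)/\LL$, the set $h(T)$ is relatively dense in $\RR^n$. Take $T'\subset T$ such that the points $h(k)$, $k\in T'$, are relatively dense and more than $2C$ apart. The sums in $A+T'$ are distinct, so $A+T'$ has positive upper density in $\LL$.

By Theorem \ref{folner}, the set $(2A-2A)+(2T-2T)$ contains a Bohr set $\{k:\|\theta(k)\|<\varepsilon\}$. Let $k$ be a point of this Bohr set with $|h(k)|<1$. Write $k=a+t$, where $a\in2A-2A$ and $t\in2T-2T$. Then $|h(t)|\le4C+1$ and $|\xi(t)|<4\delta$, so $\xi(t)=0$. Hence $\xi(k)=\xi(a)\in2\Lambda-2\Lambda$.

Now consider the lattice
$$
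\LL_1=\{(\xi(k),h(k),\theta(k)+z):\ k\in\LL,\ z\in\ZZ^l\}\subset\RR^d\times\RR^{n+l}.
$$
Let $H$ be the identity component of the closure of its projection to $\RR^{n+l}$. Then $H$ is a subspace, open in that closure. So $\LL_1\cap(\RR^d\times H)$ is a lattice in $\RR^d\times H$ with dense projection to $H$. A small ball about $0$ in $H$ gives the required model set.
\end{proof}

We also note a simple fact. If $M'$ is any model set, then $M'-M'$ contains a centred model set with the same lattice. To see this, use density to fix a point of $\LL$ whose second coordinate lies in the interior of $W$, and subtract it.

\begin{proof}[Proof of Theorem \ref{line}]
A lattice is an almost periodic model set, so (a) implies (b) and (d).

Assume (b) for a set $\Lambda_0$ of upper density $\rho>0$. Let $\Lambda$ consist of all $t$ for which $\Lambda_0\,\triangle\,(\Lambda_0+t)$ has upper density less than $\rho/4$. It is relatively dense. For $t\in2\Lambda-2\Lambda$ the symmetric difference has upper density less than $\rho$, so $\Lambda_0$ meets $\Lambda_0+t$. Thus $2\Lambda-2\Lambda\subset\Lambda_0-\Lambda_0$, and (c) holds.

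Under (c) we have $2\Lambda-2\Lambda\subset Z_\Omega\cup\{0\}$, and $Z_\Omega$ avoids a neighbourhood of $0$. Lemma \ref{bog} then gives a centred model set in $Z_\Omega\cup\{0\}$. Under (d) the same follows from the fact noted above.

A subgroup of $\RR$ is either dense or discrete. So in both cases Theorem \ref{space}, with $f=\chi_\Omega$, gives a lattice in $Z_\Omega\cup\{0\}$. This is (a).
\end{proof}

Bounded measurable multiple lattice tiles have Riesz bases of exponentials, by Grepstad and Lev \cite{glmulti} and Kolountzakis \cite{kmulti}. Combining this with Theorems \ref{line} and \ref{space} we obtain:

\begin{corollary}
A bounded measurable subset of $\RR$ of positive measure with an almost periodic orthogonal set of exponentials has a Riesz basis of exponentials. In any dimension, a model set with dense underlying group is not orthogonal for any bounded measurable set of positive measure.
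\end{corollary}

\begin{remark}
Two questions are left open. First, we do not know whether $\Lambda+\Lambda$ can be replaced by $\Lambda$ in (c). For $\Lambda\subset\ZZ$ this would follow from Proposition \ref{bohr} if the difference set of every relatively dense set contained a Bohr set, which is Katznelson's question \cite{katz}. Second, for $d\ge2$ the underlying group can be neither dense nor discrete, and Theorem \ref{space} gives no conclusion in that case. It does occur: $\{(n,\,l+\sqrt3\,\{n\sqrt2\}):n,l\in\ZZ\}$, with $\{\cdot\}$ the fractional part, is such a model set and is a spectrum of the unit square.
\end{remark}

\section{Appendix}

We show that Theorem \ref{space} depends on $f$ being integer-valued, and not only on its positivity and compact support.

\begin{proposition}
Let $\alpha$ be irrational and $M=\{n\in\ZZ:\|n\alpha\|<1/4\}$. There is a bounded function $f\ge0$, supported in $[0,1]$, such that $\hat f$ vanishes on $M\setminus\{0\}$ but on no set $a\ZZ\setminus\{0\}$, $a>0$.
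\end{proposition}
\begin{proof}
Choose positive integers $n_j\notin M$ with $j!\mid n_j$ and $n_{j+1}\ge5n_j$. Put
$$
f(x)=\chi_{[0,1]}(x)\Bigl(1+\sum_{j\ge1}2^{-j}\cos2\pi n_jx\Bigr).
$$
Among the non-zero integers, $\hat f$ is non-zero exactly at the points $\pm n_j$. Hence it vanishes on $M\setminus\{0\}$. If $a$ is rational, then $n_j\in a\ZZ$ for large $j$, so $\hat f$ does not vanish on $a\ZZ\setminus\{0\}$.

For $\xi\notin\ZZ$ we have
$$
\hat f(\xi)=\frac{e(-\xi/2)\sin\pi\xi}{\pi\xi}\Bigl(1+\sum_{l\ge1}2^{-l}\frac{\xi^2}{\xi^2-n_l^2}\Bigr).
$$
If $2n_j\le\xi\le3n_j$, the terms with $l\le j$ are positive, and those with $l>j$ have total absolute value at most $9/16$. So $\hat f(\xi)\ne0$. For irrational $a$ and large $j$ this interval contains a multiple of $a$, and that multiple is not an integer.
\end{proof}

\end{document}
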